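\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{ass}{Assumption}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\N}{\mathcal N}
\newcommand{\I}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\Op}{O_P}
\newcommand{\op}{o_P}
\newcommand{\inp}{\stackrel{p}{\rightarrow}}
\newcommand{\ind}{\stackrel{d}{\rightarrow}}
\newcommand{\bL}{\bar\Lambda_T}
\DeclareMathOperator{\vect}{vect}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\diag}{diag}

\title{The efficiency bound for two-sample instrumental variable estimation with a change point and near-weak identification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a linear model with endogenous regressors whose coefficients differ between two samples that share one first stage. Antoine, Boldea and Zaccaria (2024) showed that a two-sample GMM estimator improves on split-sample GMM in this model. We find the minimax efficiency bound over all estimators, and a closed-form estimator that attains it. The variance of two-sample GMM can exceed the bound by any factor. Our results allow for serial correlation, second moments that vary over time without any smoothness, and every identification strength short of weak. The estimator requires one added condition, a rate in the law of large numbers for the instruments, and we prove that no estimator attains the bound everywhere if this condition is dropped. With an unknown change point, the bound remains attainable if the standardized change diverges, however slowly, and this threshold is sharp. When the error variance is known to be stable and the instruments are near-weak, we derive and attain a strictly smaller bound.
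\end{abstract}

\section{Introduction}

Macroeconomic samples long enough to contain a change in a structural parameter usually contain changes in volatility too (Stock and Watson, 2002), and the two need not occur together. An estimator that splits the data only where the parameter changes gives the same weight to noisy and quiet periods on each side of the split.

Antoine, Boldea and Zaccaria (2024), henceforth ABZ, consider an instrumental variable regression with one change point and a common first stage. Their main result concerns a \textit{two-sample GMM} (TSGMM) estimator, which imposes the common first stage. It is at least as precise as the split-sample GMM estimator of Andrews (1993), even with near-weak instruments. Under homoskedasticity, they also compare it with the two-sample 2SLS (TS2SLS) estimator of Hall, Han and Boldea (2012). These comparisons do not say how precise an estimator can be.

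We answer that question. We derive a matrix $V_*$ such that \textit{no estimator has a smaller worst-case asymptotic risk than $\N(0,V_*)$}, and we construct a single estimator that attains this bound. The bound can be arbitrarily smaller than the TSGMM variance, and strictly smaller than the variance of GMM on any fixed number of sub-samples. The tuning of our estimator depends neither on the strength of the instruments nor on the pattern of heterogeneity. To the assumptions of ABZ we add a rate of convergence for the sample second moments of the instruments, and we show that it cannot simply be removed.

\textit{When the change point is unknown}, the same bound is attained whenever the standardized change in the parameters diverges. ABZ assume a change of fixed size in all coefficients. We show that no fixed lower bound on the standardized change would suffice.

We also \textit{complete the comparison of the existing estimators}. TSGMM always weakly dominates TS2SLS, and we give a necessary and sufficient condition for it to be efficient. We compute the exact rank of its gain over split-sample GMM, which corrects Theorem 2(i) of ABZ. Finally, \textit{when homoskedasticity is used as a restriction} and the instruments are near-weak, TSGMM is always inefficient, and we attain the bound for that model too.

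The closest earlier work besides ABZ is Antoine and Boldea (2018), who gain efficiency by splitting the sample at finitely many changes in second moments; see also Magnusson and Mavroeidis (2014). Xu and Phillips (2008) adapt to a time-varying variance in autoregressions with martingale difference errors. Minimax bounds for moment restrictions are due to Chamberlain (1987) for i.i.d.\ data and to Sueishi (2026) for stationary mixing data. Neither covers time-varying moments or near-weak identification. Estimating the reduced form efficiently before solving for the structural parameters is a classical idea, which Kaji (2021) develops under weak identification. Our second step is a regularized version of the usual minimum-distance step, used for two-sample IV by Kasenally, Guan and Windmeijer (2026).

Section \ref{s:frame} sets out the model. Sections \ref{s:known} and \ref{s:unknown} treat a known and an unknown change point, and Section \ref{s:hom} a stable error variance. Section \ref{s:concl} closes the paper, and all proofs are collected in the Appendix.

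\section{Framework and examples}\label{s:frame}

Let $J_1=(0,\lambda^0]$ and $J_2=(\lambda^0,1]$, with $0<\lambda^0<1$. The model is
\begin{align}
y_t&=Z_{1t}'\theta_{z,i}+X_t'\theta_{x,i}+u_t, && t/T\in J_i,\quad i=1,2,\\
X_t'&=Z_t'\Pi_T+v_t', && t=1,\dots,T.
\end{align}
There are $p_2$ endogenous regressors $X_t$ and $q$ instruments $Z_t$, the first $p_1$ of which form $Z_{1t}$. Let $p=p_1+p_2$, and let $\vect$ stack the columns of its arguments. Write
\[
W_t=\vect(Z_{1t},X_t),\quad \theta_i=\vect(\theta_{z,i},\theta_{x,i}),\quad \theta_T=\vect(\theta_1,\theta_2),\quad \Pi_T^a=[\Pi_z,\Pi_T],
\]
where $\Pi_z=[I_{p_1},O]'$. A data generating process (DGP) is a sequence of such models, in which parameters and distributions may depend on $T$. In the \textit{ABZ design}, $\theta_T$ is fixed and $\Pi_T=\Pi^0/r_T$, with $r_T=1$, or with $r_T\to\infty$ and $r_T=o(\sqrt T)$.

The moment conditions are $\E h_t=0$, where $h_t=\vect(u_t,v_t)\otimes Z_t$. Their heterogeneity is described by
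\[
\hat Q(r)=T^{-1}\sum_{t\le Tr}Z_tZ_t',\qquad S_T(r)=\var\Big(T^{-1/2}\sum_{t\le Tr}h_t\Big),
\]
and by their limits $Q(r)$ and $S(r)$. For an interval $J=(r,r']$, we write $|J|$ for its length, $\sum_J$ for the sum over $t/T\in J$, and $Q(J)=Q(r')-Q(r)$, and likewise for other functions of $r$. A dot denotes a derivative in $r$. We will return to three examples.

\textbf{Volatility regimes.} Let $Q(r)=r\bar Q$ and $\dot S(r)=\sigma^2(r)\bar S$, where $\sigma^2$ equals 1 on half of each sample and $k>0$ on the other half.

\textbf{Trending volatility.} In the same setting, let $\sigma^2$ be positive and strictly monotone on $[0,1]$. There is then no sub-sample over which the second moments are stable.

\textbf{Homoskedastic errors.} Let $S(r)=\Phi\otimes Q(r)$, where $\Phi$ is the variance of $\vect(u_t,v_t)$. The variance of the instruments may still change over time.

\section{Efficient estimation with a known change point}\label{s:known}

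\subsection{The estimator}

The reduced form for $y_t$ in sample $i$ has coefficient $\delta_i=\Pi_T^a\theta_i$. For $\gamma=\vect(\delta_1,\delta_2,\Pi)$, define the matrices $E_i$ and $R(\theta)$ by
\[
E_i\gamma=\vect(\delta_i,\Pi),\qquad R(\theta)\gamma=\vect(\delta_1-\Pi\theta_{x,1},\ \delta_2-\Pi\theta_{x,2}).
\]
Choose an integer $K=K_T$. Cut $(0,1]$ into \textit{blocks} at $\lambda^0$ and at the multiples of $1/K$. Cut each block into \textit{batches} at the multiples of $1/N$, where $N=\lceil T^{2/3}\rceil$.

\textbf{First step.} Let $Y_t=\vect(y_t,X_t)$, and let $\hat e_t$ be the residual from the OLS regression of $Y_t$ on $Z_t$ in the sample that contains $t$. For a block $J\subset J_i$ with batches $B$, set
\begin{align*}
\hat\Omega(J)&=T^{-1}\sum_{B\subset J}\Big(\sum_B\hat e_t\otimes Z_t\Big)\Big(\sum_B\hat e_t\otimes Z_t\Big)', &
\hat m(J)&=T^{-1}\sum_JY_t\otimes Z_t,\\
\tilde\Omega(J)&=\hat\Omega(J)+K^{-2}\sum_{\text{blocks }J'\subset J_i}\hat\Omega(J'), &
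\hat G(J)&=[I_{1+p_2}\otimes\hat Q(J)]E_i .
\end{align*}
Summing over blocks, compute
\[
\hat\Sigma=\Big[\sum\hat G(J)'\tilde\Omega(J)^{-1}\hat G(J)\Big]^{-1},\qquad
\hat\gamma=\vect(\hat\delta,\hat\Pi)=\hat\Sigma\sum\hat G(J)'\tilde\Omega(J)^{-1}\hat m(J).
\]

\textbf{Second step.} Let $\hat D=I_2\otimes[\Pi_z,\hat\Pi]$, let $\hat\mu$ be the smallest singular value of $\sqrt T\hat D$, and let $\check\theta=(\hat D'\hat D)^{-1}\hat D'\hat\delta$. With $\hat M=R(\check\theta)\hat\Sigma R(\check\theta)'+\hat\mu^{-1}I_{2q}$, define
\begin{equation}
\hat\theta=(\hat D'\hat M^{-1}\hat D)^{-1}\hat D'\hat M^{-1}\hat\delta,\qquad \hat V=(T\hat D'\hat M^{-1}\hat D)^{-1}.
\end{equation}
We call $\hat\theta$ the \textit{adaptive two-sample} (ATS) estimator. Estimators are set to zero when their formulas are undefined.

The blocks enter only the first step, where the Jacobians $\hat G(J)$ involve the instruments alone and the weights use no estimate of $\theta_T$. For this reason, the number of blocks need not be small relative to the strength of the instruments.

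\subsection{Assumptions}

\begin{ass}[Weak dependence]\label{a1}
$\E h_t=0$ and $\sup_{t,T}\|h_t\|_d<\infty$ for some $d>2$. For some $\eta>0$, uniformly in $t$ and $T$,
\[
\|h_t-\E(h_t\mid\varepsilon_{t-m},\dots,\varepsilon_{t+m})\|_2=O(m^{-1/2-\eta}),
\]
where the array $\varepsilon_t$ is $\alpha$-mixing of size $-d/(d-2)$ or $\phi$-mixing of size $-d/(2d-2)$.
\end{ass}

\begin{ass}[Second moments]\label{a2}
$\hat Q(r)\inp Q(r)$ and $S_T(r)\to S(r)$ uniformly on $[0,1]$. The limits are nonrandom and continuous, with positive definite increments.
\end{ass}

These are Assumptions 1(i), 7 and 8 of ABZ, with uniformity and continuity made explicit. We read their near-epoch dependence rate as size $-1/2$ in the usual sense, as in the limit theorems they invoke. No smoothness of $\dot Q$ or $\dot S$ is required, and $\dot S$ need not be bounded away from zero.

\begin{ass}[Identification]\label{a3}
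$\theta_T$ is bounded. There are nonsingular matrices $\Lambda_T$ such that $\Lambda_T^{-1}\to O$ and $\sqrt T\,\Pi_T^a\Lambda_T^{-1}\to\Pi^a$, where $\Pi^a$ has rank $p$.
\end{ass}

In the ABZ design, $\Lambda_T=\diag(\sqrt TI_{p_1},\sqrt Tr_T^{-1}I_{p_2})$. Assumption \ref{a3} also permits different strengths in different directions, as in Antoine and Renault (2012). Up to subsequences, it says only that the smallest singular value $\mu_T$ of $\sqrt T\Pi_T^a$ diverges, since one can take $\Lambda_T=(T\Pi_T^{a\prime}\Pi_T^a)^{1/2}$. We write $\bL=I_2\otimes\Lambda_T$.

\begin{ass}[A rate for the instruments]\label{a4}
$\sup_{t,T}\E\|Z_t\|^2<\infty$, and $\sup_r\|\hat Q(r)-\E\hat Q(r)\|=\Op(T^{-c})$ for some $c>0$.
\end{ass}

This is our only addition. By Lemma \ref{l1}(a), the rate holds with $c=1/2$ if $Z_tZ_t'-\E Z_tZ_t'$ satisfies the conditions imposed on $h_t$.

\subsection{The bound and its attainment}

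For $J\subset J_i$, let
\[
G(J)=[I_{1+p_2}\otimes Q(J)]E_i,\qquad \Gamma(J)=G(J)\diag(\Pi^a,\Pi^a,I_{p_2q}).
\]
A \textit{partition} $\cP$ divides $J_1$ and $J_2$ into finitely many intervals. With $P_\theta=[I_{2p},O]$, define
\begin{equation}
\I_\cP=\sum_{J\in\cP}\Gamma(J)'S(J)^{-1}\Gamma(J),\qquad V_\cP=P_\theta\I_\cP^{-1}P_\theta'.
\end{equation}
This is the asymptotic variance of optimal GMM based on the moments of every cell of $\cP$. For $\cP_0=\{J_1,J_2\}$ it is the variance $V_{TSGMM}$ in Theorem 1(iii) of ABZ.

By inequality \eqref{sub} in the Appendix, $V_\cP$ decreases under refinement. Any two partitions have a common refinement, so $V_\cP$ has a limit along refinements, which we denote by
\begin{equation}
V_*=\inf_{\cP}V_\cP .
\end{equation}
This matrix may be singular. A \textit{loss} is a bounded, continuous function $\ell\ge0$ with convex, symmetric sublevel sets.

\begin{theo}[Efficiency bound]\label{t1}
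Let a DGP satisfy Assumptions \ref{a1} to \ref{a3}.\\
(i) If $Q$ is absolutely continuous, $\dot S$ is nonsingular almost everywhere, and
$\I_*=\int_0^1\dot\Gamma(r)'\dot S(r)^{-1}\dot\Gamma(r)\,dr$
is finite, then $V_*=P_\theta\I_*^{-1}P_\theta'$.\\
(ii) For every estimator $\tilde\theta$ and every loss $\ell$, there is a Gaussian DGP satisfying Assumptions \ref{a1} to \ref{a3}, with the same $(\lambda^0,Q,S,\Pi^a,\Lambda_T)$, under which
\[
\liminf_{T\to\infty}\E\,\ell\big(\bL(\tilde\theta-\theta_T)\big)\ \ge\ \E\,\ell\big(\N(0,V_*)\big).
\]
It satisfies Assumption \ref{a4} if the original DGP does.
\end{theo}

We say that $\tilde\theta$ \textit{attains the bound} at a DGP if every subsequence has a further subsequence along which $\bL(\tilde\theta-\theta_T)\ind\N(0,V)$ for some nonrandom $V\le V_*$. We allow $V\ne V_*$ because second moments may oscillate too fast to appear in $Q$ and $S$, and an estimator can profit from such oscillations. The next theorem is our main result.

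\begin{theo}[Efficiency of the ATS estimator]\label{t2}
Let $K\to\infty$ with $\log K/\log T\to0$, for example $K=\lceil\log T\rceil$.\\
(i) Under Assumptions \ref{a1} to \ref{a4}, $\hat\theta$ attains the bound. The subsequences can be chosen so that also $\bL\hat V\bL'\inp\bar V$, with $V\le\bar V\le V_*$.\\
(ii) Under Assumptions \ref{a1} to \ref{a3} alone, there is a sequence $\bar K_T\to\infty$, depending on the DGP, such that the conclusions of (i) hold whenever $K\le\bar K_T$.\\
(iii) Let $\sqrt T\Pi_T^a\Lambda_T^{-1}=\Pi^a$ for all $T$, as in the ABZ design. Then, in case (ii),
\[
\bL(\hat\theta-\theta_T)\ind\N(0,V_*),\qquad \bL\hat V\bL'\inp V_* .
\]
The same holds in case (i) if both uniform limits in Assumption \ref{a2} are approached at rate $T^{-c}$ for some $c>0$.\\
(iv) Let Assumptions \ref{a1}, \ref{a2} and \ref{a4} hold, with $\theta_T$ bounded and $\Pi_T$ arbitrary. Define
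\[
AR(\theta)=T(\hat\delta-\hat D\theta)'[R(\theta)\hat\Sigma R(\theta)']^{-1}(\hat\delta-\hat D\theta).
\]
Then $\limsup_TP(AR(\theta_T)>x)\le P(\chi^2_{2q}>x)$ for all $x>0$.
\end{theo}

Let $\mathcal D$ be the class of DGPs that satisfy Assumptions \ref{a1} to \ref{a4} and share $(\lambda^0,Q,S,\Pi^a,\Lambda_T)$ with a given one. Theorems \ref{t1} and \ref{t2} give the exact minimax risk,
\begin{equation}
\inf_{\tilde\theta}\ \sup_{\mathcal D}\ \limsup_{T\to\infty}\E\,\ell\big(\bL(\tilde\theta-\theta_T)\big)=\E\,\ell\big(\N(0,V_*)\big).
\end{equation}
The ATS estimator achieves the infimum for all classes and all losses at once. By part (i), its standard errors are asymptotically valid and no larger than those implied by $V_*$. Part (iv) provides an Anderson--Rubin confidence set that remains valid when the instruments are weak or irrelevant.\footnote{For a known change point, ABZ use the limits in Assumption \ref{a2} only at $r=\lambda^0$ and $r=1$. With only these limits, part (i) still holds with $V_{TSGMM}$ in place of $V_*$: take $\cP=\cP_0$ in the proof.}

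We next compare the bound with the three variances in ABZ. Write $Q_i=Q(J_i)$, and let $S_{u,i}$ and $S_{uv,i}$ be the upper-left $q\times q$ and lower-left $p_2q\times q$ blocks of $S(J_i)$.

\begin{theo}[Comparison with existing estimators]\label{t3}
In the ABZ design, under Assumptions \ref{a1} to \ref{a3}:\\
(i) $V_*\le V_{TSGMM}$, with equality if and only if, for $i=1,2$ and every interval $J\subset J_i$,
\begin{equation}\label{iff}
\big[S(J)S(J_i)^{-1}\Gamma(J_i)-\Gamma(J)\big]\,\I_{\cP_0}^{-1}P_\theta'=O .
\end{equation}
(ii) $V_{TSGMM}\le V_{TS2SLS}$.\\
(iii) $V_{GMM}-V_{TSGMM}$ is positive semidefinite and has the same rank as $[\mathcal B_1,\mathcal B_2]$, where
$\mathcal B_i=(I_{p_2}\otimes Q_i^{-1})S_{uv,i}S_{u,i}^{-1}Q_i\Pi^a$.
\end{theo}

With volatility regimes, Theorem \ref{t1}(i) gives
\[
V_{TSGMM}=\frac{(1+k)^2}{4k}\,V_* ,
\]
so the efficiency loss of TSGMM is unbounded. With trending volatility, $|J|^2/\int_J\sigma^2<\int_J\sigma^{-2}$ on every interval, so $V_\cP-V_*$ is positive definite for \textit{every} partition. With homoskedastic errors, \eqref{iff} holds and TSGMM attains $V_*$.

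Part (ii) needs neither the homogeneity nor the homoskedasticity under which ABZ compare these two estimators. Part (iii) corrects their Theorem 2(i), which reports the rank as $\min(p_2q,2p)$. Under homoskedasticity $\mathcal B_1=\mathcal B_2$, so the rank is at most $p$, and the strict matrix inequality stated there fails even when $p_2q\ge2p$. Their weak inequality is unaffected.

In Theorem \ref{t2}(ii) the admissible number of blocks depends on the DGP. No estimator avoids such a dependence without a condition like Assumption \ref{a4}. This is already so in the \textit{scalar model}, where $p_1=0$ and $p_2=q=1$.

\begin{theo}[Assumption \ref{a4} cannot be dropped]\label{t4}
In the scalar model, let $\tilde\theta$ attain the bound at every DGP satisfying Assumptions \ref{a1} to \ref{a4}. Then $\sqrt T\|\tilde\theta-\theta_T\|\inp\infty$ under some DGP that satisfies Assumptions \ref{a1} to \ref{a3}, with $\Pi_T=1$ and i.i.d.\ Gaussian $h_t$.
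\end{theo}

\section{Efficient estimation with an unknown change point}\label{s:unknown}

Suppose only that $\lambda^0\in(\epsilon,1-\epsilon)$ for a known $\epsilon>0$. Since the ATS estimator may put a large weight on the observations near $\lambda^0$, we do not simply plug in an estimated date. We discard a neighborhood of it, with a width chosen from the data.

For $r\in[\epsilon,1-\epsilon]$, let $\hat F(r)$ be the fall in the residual sum of squares of the regression of $y_t$ on $Z_t$ when its coefficients are allowed to change at $r$. Let $\hat\lambda$ maximize $\hat F$, and set
\[
\hat\tau=\hat F(\hat\lambda)^{-1/4}+K^{-1},\qquad
\hat w(r)=\frac{\hat\tau}{\hat\tau+1-\hat F(r)/\hat F(\hat\lambda)},\qquad
\hat\omega^2=\sup_{r,r'}\hat w(r)\hat w(r')|r-r'| .
\]
Thus $\hat\omega$ measures the spread of the dates that fit almost as well as $\hat\lambda$. For integers $m$ and $j$, let $\hat\theta[m,j]$ be the ATS estimator computed from the samples $(0,(j-2)2^{-m}]$ and $((j+2)2^{-m},1]$. With $\varphi(x)=\max(1-|x|,0)$, define
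\begin{equation}\label{avg}
\hat\theta_U=\sum_{m,j}\varphi(m+\log_2\hat\omega)\,\varphi(j-2^m\hat\lambda)\,\hat\theta[m,j],
\end{equation}
and let $\hat V_U$ be the same combination of the variance estimators. This is a weighted average of at most four terms. Its weights are asymptotically nonrandom, so the choice of the discarded observations creates no selection bias.

\begin{theo}[Threshold for an unknown change point]\label{t5}
(i) If $\|\Lambda_T(\theta_2-\theta_1)\|\to\infty$, then parts (i) to (iii) of Theorem \ref{t2} hold for $(\hat\theta_U,\hat V_U)$.\\
(ii) In the scalar model with $\Lambda_T=\sqrt T$, fix any $c<\infty$. No estimator that does not use $\lambda^0$ attains the bound at all DGPs that satisfy Assumptions \ref{a1} to \ref{a4}, $\lambda^0\in\{1/3,2/3\}$ and $\liminf_T|\Lambda_T(\theta_2-\theta_1)|>c$.
\end{theo}

For example, let the instruments have the strength they have in the ABZ design, and let only the coefficients of the endogenous regressors change. Part (i) then covers every change of larger order than $r_T/\sqrt T$, which is the precision with which these coefficients are estimated when the date is known.

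\section{Efficient estimation with a stable error variance}\label{s:hom}

With homoskedastic errors, TSGMM attains $V_*$. That bound refers to a model in which the error variance is free to change. If its stability is imposed, the OLS bias is the same in both samples and cancels from the estimated change. A related observation underlies the OLS change point methods of Perron and Yamamoto (2015).

\begin{ass}[Stable error variance and near-weak instruments]\label{a5}
$S(r)=\Phi\otimes Q(r)$. The averages of $\vect(u_t,v_t)\vect(u_t,v_t)'$ over the two samples converge in probability to $\Phi$ and differ by $\Op(T^{-1/2})$. Moreover, $\Lambda_T=\diag(\sqrt TI_{p_1},\sqrt Tr_T^{-1}I_{p_2})$ with $r_T\to\infty$.
\end{ass}

Let $\hat c_i$ be the coefficient of $X_t$ in the OLS regression of $y_t$ on $(Z_t,X_t)$ in sample $i$, and define $\mathcal R$ by $\mathcal R\theta_T=\theta_{x,2}-\theta_{x,1}$. Let $\hat\theta_{TS}$ be the TSGMM estimator, and let $\hat V_{TS}$ satisfy $\bL\hat V_{TS}\bL\inp V_0=V_{TSGMM}$. Define
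\begin{align*}
\hat\theta_H&=\hat\theta_{TS}-\hat V_{TS}\mathcal R'(\mathcal R\hat V_{TS}\mathcal R')^{-1}\big[\mathcal R\hat\theta_{TS}-(\hat c_2-\hat c_1)\big],\\
V_H&=V_0-V_0\mathcal R'(\mathcal RV_0\mathcal R')^{-1}\mathcal RV_0 .
\end{align*}

\begin{theo}[Efficiency with a stable error variance]\label{t6}
Under Assumptions \ref{a1} to \ref{a3} and \ref{a5}:\\
(i) $\mathcal R(\hat\theta_H-\theta_T)=\Op(T^{-1/2})$ and $\bL(\hat\theta_H-\theta_T)\ind\N(0,V_H)$. The matrix $V_{TSGMM}-V_H$ is positive semidefinite of rank $p_2$.\\
(ii) Theorem \ref{t1}(ii) holds with $V_H$ in place of $V_*$, for a DGP that also satisfies Assumption \ref{a5}.
\end{theo}

The change in $\theta_x$ is thus estimated at rate $\sqrt T$, against $\sqrt T/r_T$ for TSGMM. To see the gain for the levels, let $Q(r)=r\bar Q$. Let $\Phi_u$ be the variance of $u_t$, and $\Phi_{u\cdot v}$ its residual variance after projection on $v_t$. With $\iota=(1,1)'$, the formula in the appendix of ABZ can be written as
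\[
V_0=\Big[\Phi_{u\cdot v}\diag\Big(\frac1{\lambda^0},\frac1{1-\lambda^0}\Big)+(\Phi_u-\Phi_{u\cdot v})\iota\iota'\Big]\otimes(\Pi^{a\prime}\bar Q\Pi^a)^{-1}.
\]
The block of $V_H$ for either $\theta_{x,i}$ is then the corresponding block of $\Phi_u(\Pi^{a\prime}\bar Q\Pi^a)^{-1}$. This is the variance of full-sample 2SLS \textit{when there is no change}. At the change fraction $0.4$ and error correlation $-0.5$ used in the simulations of ABZ, the asymptotic variance of TSGMM for $\theta_{x,1}$ is $2.125$ times as large.

\section{Conclusion}\label{s:concl}

We have determined the minimax efficiency bound for instrumental variable regression with a change point and a common first stage, and attained it for both a known and an unknown date. The bound concerns the unconditional restrictions $\E h_t=0$, and it is a worst case over DGPs with the same limiting second moments. Conditional restrictions, or a known seasonal pattern in the variances, could lower it. All results are asymptotic, and we have not tuned the regularization constants for finite samples. Such tuning, and the case of several unknown change points, remain open.

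\section*{References}
\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Andrews, D.W.K. (1993). Tests for parameter instability and structural change with unknown change point. \textit{Econometrica} 61, 821--856.
\item Antoine, B. and O. Boldea (2018). Efficient estimation with time-varying information and the New Keynesian Phillips Curve. \textit{Journal of Econometrics} 204, 268--300.
\item Antoine, B., O. Boldea and N. Zaccaria (2024). Efficient two-sample instrumental variable estimators with change points and near-weak identification. arXiv:2406.17056.
\item Antoine, B. and E. Renault (2012). Efficient minimum distance estimation with multiple rates of convergence. \textit{Journal of Econometrics} 170, 350--367.
\item Chamberlain, G. (1987). Asymptotic efficiency in estimation with conditional moment restrictions. \textit{Journal of Econometrics} 34, 305--334.
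\item Davidson, J. (1994). \textit{Stochastic Limit Theory}. Oxford University Press.
\item Hall, A.R., S. Han and O. Boldea (2012). Inference regarding multiple structural changes in linear models with endogenous regressors. \textit{Journal of Econometrics} 170, 281--302.
\item Kaji, T. (2021). Theory of weak identification in semiparametric models. \textit{Econometrica} 89, 733--763.
\item Kasenally, F., R. Guan and F. Windmeijer (2026). Two-sample IV: efficient two-step estimation and tests for overidentification and weak-instruments. arXiv:2606.20240.
\item Magnusson, L.M. and S. Mavroeidis (2014). Identification using stability restrictions. \textit{Econometrica} 82, 1799--1851.
\item McLeish, D.L. (1974). Dependent central limit theorems and invariance principles. \textit{Annals of Probability} 2, 620--628.
\item M\'oricz, F. (1976). Moment inequalities and the strong laws of large numbers. \textit{Zeitschrift f\"ur Wahrscheinlichkeitstheorie und verwandte Gebiete} 35, 299--314.
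\item Peligrad, M. and S. Utev (2005). A new maximal inequality and invariance principle for stationary sequences. \textit{Annals of Probability} 33, 798--815.
\item Perron, P. and Y. Yamamoto (2015). Using OLS to estimate and test for structural changes in models with endogenous regressors. \textit{Journal of Applied Econometrics} 30, 119--144.
\item Stock, J.H. and M.W. Watson (2002). Has the business cycle changed and why? \textit{NBER Macroeconomics Annual} 17, 159--218.
\item Sueishi, N. (2026). Semiparametric efficiency bounds for moment restriction models with time series observations. arXiv:2612.30007.
\item van der Vaart, A.W. and J.A. Wellner (1996). \textit{Weak Convergence and Empirical Processes}. Springer.
\item Xu, K.-L. and P.C.B. Phillips (2008). Adaptive estimation of autoregressive models with time-varying variances. \textit{Journal of Econometrics} 142, 265--280.
\end{list}
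\normalsize

\appendix
\begin{center}\Large\textbf{Appendix}\end{center}
\section{Proofs}

\textbf{$\bullet$ Notation.} The positive constants $C$ and $c$ do not depend on $T$ or on the intervals involved. Let $\xi(J)=T^{-1/2}\sum_Jh_t$, let $\xi_u(J)$ be its first $q$ entries, and let $U(J)=\var\xi(J)$. A sequence $x_T$ is \textit{negligible} if $K^jx_T\inp0$ for every fixed $j$. In particular, $T^{-c}$ is negligible.

For positive definite matrices $S_k$ and $\I=\sum G_k'S_k^{-1}G_k$, we use
\begin{align}
\textstyle(\sum G_k)'(\sum S_k)^{-1}(\sum G_k)&\le\I,\label{sub}\\
\textstyle(\sum A_kG_k)\,\I^{-1}(\sum A_kG_k)'&\le\textstyle\sum A_kS_kA_k'.\label{gm}
\end{align}
The first follows from $x'S^{-1}x=\max_z(2z'x-z'Sz)$, and holds for integrals as well. The second is the Gauss--Markov inequality, for nonsingular $\I$. It is an equality if and only if $S_kA_k'=G_kY$ for all $k$ and a common matrix $Y$.

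\begin{lemma}\label{l1}
Under Assumption \ref{a1}, for some $s>2$:\\
(a) $\|\sum_{t=k+1}^{k+n}h_t\|_s\le Cn^{1/2}$, and $\sup_J\|\xi(J)\|=\Op(1)$.\\
(b) $\|\cov(\xi(J),\xi(J'))\|\le CT^{-c}$ for disjoint $J,J'$. Hence $\|U(J)-S_T(J)\|\le CT^{-c}$.\\
(c) $\E\|\sum_{B\subset J}\xi(B)\xi(B)'-U(J)\|\le CT^{-c}$, where $B$ runs over the batches of $J$.\\
(d) Take $O(K)$ disjoint nonrandom intervals $J$ and nonrandom matrices $A(J)$ of norm at most $CK^C$, all depending on $T$. If $\sum A(J)U(J)A(J)'\to V$, then $\sum A(J)\xi(J)\ind\N(0,V)$.
\end{lemma}

\textbf{Proof.} Let $\E_t$ be the expectation given $(\varepsilon_k)_{k\le t}$. Assumption \ref{a1} makes $h_t$ an $L_2$-mixingale of size $-1/2$ (Davidson, 1994, Theorem 17.5). That is, $\E_{t-m}h_t$ and $h_t-\E_{t+m}h_t$ have $L_2$ norms at most $C(1+m)^{-1/2-c}$. Their $L_d$ norms are bounded. By H\"older's inequality, there are $s\in(2,d)$ and $\nu\in(1/2,1)$ such that their $L_s$ norms are at most $C(1+m)^{-\nu}$.

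For a set $B$ of dates $k+1,\dots,k+n$, put $h_B=\sum_{t\in B}h_t$ and $d_B=\E_{k+n}h_B-\E_kh_B$. Summing the bounds above gives
\begin{equation}\label{one}
\|h_B-d_B\|_s\le Cn^{1-\nu}.
\end{equation}
We claim that, for consecutive sets $B_1,\dots,B_n$ of at most $L$ dates each,
\begin{equation}\label{dy}
\Big\|\sum_{j=1}^n(h_{B_j}-d_{B_j})\Big\|_s\le Cn^{1/2}L^{1-\nu}.
\end{equation}
We use a dyadic argument in the spirit of Peligrad and Utev (2005). Merge adjacent sets in pairs, in rounds $l=0,1,\dots$, until one set remains. Round $l$ has at most $n2^{-l}$ mergers. Merging $B$ and $B'$ changes the sum of the $d$'s by $d_{B\cup B'}-d_B-d_{B'}$, whose $L_s$ norm is at most $C(2^lL)^{1-\nu}$ by \eqref{one}. Within a round these changes are martingale differences. By the Burkholder and Minkowski inequalities, their sum has norm at most $C(n2^{-l})^{1/2}(2^lL)^{1-\nu}$. This is summable in $l$ because $\nu>1/2$. Applying \eqref{one} to the last remaining set proves \eqref{dy}.

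(a) Use \eqref{dy} with $L=1$, and Burkholder's inequality for $\sum d_{B_j}$. Since $s/2>1$, the resulting bound $Cn^{s/2}$ on the $s$th moments of all partial sums extends to their maximum (M\'oricz, 1976, Theorem 1).

(b) The $d$'s of disjoint intervals are uncorrelated. So \eqref{one} and (a) bound the covariance by $CT^{1/2-\nu}$.

(c) Let $L=\lceil T/N\rceil$, which is of order $T^{1/3}$. By \eqref{dy}, \eqref{one} and (a),
\begin{equation}\label{ma}
\Big\|\xi(J)-T^{-1/2}\sum_Bd_B\Big\|_2+T^{-1}\sum_B\E\|h_Bh_B'-d_Bd_B'\|\le CL^{1/2-\nu}.
\end{equation}
Hence the mean of $\sum_B\xi(B)\xi(B)'$ is $U(J)+O(L^{1/2-\nu})$.

To bound the deviation from the mean, put $x_B=L^{-1/2}h_B$, so that $\|x_B\|_s\le C$. Define $\bar x_B$ by replacing each $h_t$ with $\E(h_t\mid\varepsilon_{t-L},\dots,\varepsilon_{t+L})$. Then $\|x_B-\bar x_B\|_2\le CL^{-\eta}$. Let $\psi(x)=x\min(1,z/\|x\|)$, a 1-Lipschitz truncation at level $z$. Replacing $x_Bx_B'$ by $\psi(x_B)\psi(x_B)'$, and then by $\psi(\bar x_B)\psi(\bar x_B)'$, costs at most $C(z^{2-s}+zL^{-\eta})$ in $L_1$.

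All batches of $J$ but the first and last have at least $L-1$ dates. For large $T$, the $\bar x_B$ of batches five or more apart therefore depend on stretches of $\varepsilon_t$ at least $L$ apart. The strong mixing coefficient at that distance is $O(L^{-1/2})$ under either mixing condition. The covariance inequality for bounded mixing variables now gives
\[
\E\Big\|\frac LT\sum_B(x_Bx_B'-\E x_Bx_B')\Big\|\le C\big[z^{2-s}+zL^{-\eta}+z^2(N^{-1}+L^{-1/2})^{1/2}\big].
\]
Take $z$ to be a small power of $T$.

(d) By the Cram\'er--Wold device, let the $A(J)$ be row vectors. If $V=0$, use (b) and Chebyshev's inequality. Otherwise, let $\chi_B=T^{-1/2}A(J)d_B$ for $B\subset J$. By \eqref{ma}, $\sum A(J)\xi(J)-\sum\chi_B$ is negligible. By \eqref{ma} and (c), $\sum\chi_B^2\inp V$. Also $\E\max|\chi_B|^s\le CK^{Cs}N^{1-s/2}\to0$. A martingale difference array with the last two properties has a sum that converges to $\N(0,V)$ (McLeish, 1974, Theorem 2.3). $\square$

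\medskip
By (a) and (b), $\|S(J)\|\le C|J|$, so $S$ is Lipschitz.

\medskip\noindent
\textbf{$\bullet$ Definition 1 (Gaussian designs).} Fix $(\theta_T,\Pi_T,\Lambda_T)$ as in Assumption \ref{a3}, functions $Q,S$ as in Assumption \ref{a2}, and a partition $\cP$. For each cell $J$, the spectral decomposition gives nonzero orthogonal vectors $z_1,\dots,z_q$ with $\sum z_lz_l'=qQ(J)/|J|$. Split the dates of $J$ into cycles of $q$ consecutive dates, and let $Z_t$ run through $z_1,\dots,z_q$ in each cycle. At the fewer than $q$ leftover dates, set all variables to zero.

Independently for each cycle, draw a $q\times(1+p_2)$ matrix $\Xi$ with $\vect\Xi\sim\N(0,qS(J)/|J|)$, and set $(u_t^*,v_t')=Z_t'\Xi/\|Z_t\|^2$. The vectors $\vect(u_t^*,v_t)\otimes Z_t$ then sum to $\vect\Xi$ over the cycle, and each has norm at most $\|\vect\Xi\|$.

For $\beta=\vect(a,b)$, where $a=\vect(a_1,a_2)\in\mathbb R^{2p}$ and $b$ is $q\times p_2$, generate the data from
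\[
\theta_T(\beta)=\theta_T+\bL^{-1}a,\qquad \Pi_T(\beta)=\Pi_T+b/\sqrt T,\qquad u_t=u_t^*-v_t'(\Lambda_T^{-1}a_i)_x\quad(t/T\in J_i),
\]
where $(\cdot)_x$ selects the last $p_2$ entries. Each $\beta$ gives a DGP satisfying Assumptions \ref{a1} to \ref{a4}, with $q$-dependent $h_t$ and the same $(\Pi^a,\Lambda_T)$. Its second-moment limits are the linear interpolants of $Q$ and $S$ on $\cP$. For these interpolants, refining $\cP$ does not change the information, so the bound is $V_\cP$.

\begin{lemma}\label{l2}
In a Gaussian design:\\
(a) Under $\beta=0$, the log-likelihood ratio of $\beta$ to $0$ is $\beta'\Delta_T-\frac12\beta'\I_\cP\beta+\op(1)$, where $\Delta_T=\sum_{J\in\cP}\Gamma(J)'S(J)^{-1}\xi(J)\ind\N(0,\I_\cP)$.\\
(b) If $\tilde\theta$ attains the bound for all $\beta$ in a nonempty open set, then $\bL(\tilde\theta-\theta_T)=P_\theta\I_\cP^{-1}\Delta_T+\op(1)$ under $\beta=0$.
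\end{lemma}

\textbf{Proof.} (a) Under $\beta$, the residuals at the base parameters are
\[
y_t-W_t'\theta_i=Z_t'\Pi_T^a(\beta)\Lambda_T^{-1}a_i+u_t^*,\qquad X_t'-Z_t'\Pi_T=Z_t'b/\sqrt T+v_t' .
\]
Multiply them by $Z_t$ and sum over a cycle. Since the $z_l$ form a basis, this is a one-to-one transformation of the data of the cycle. After stacking, it equals
\[
\vect\Xi+\frac{q}{|J|\sqrt T}\,[\Gamma(J)\beta+o(1)].
\]
Cell $J$ has $T|J|/q+O(1)$ independent cycles, and their variance does not depend on $\beta$. The Gaussian likelihood ratio gives (a).

(b) This is a version of H\'ajek's classical linearity result. View $\Delta_T$ as a statistic computed from the base residuals, and put $\zeta_T=\bL(\tilde\theta-\theta_T)$. Fix $\beta_0$ in the open set. Under $\beta_0$, every subsequence has a further subsequence along which
\[
(\zeta_T-P_\theta\beta_0,\ \Delta_T-\I_\cP\beta_0)\ind(\zeta,\Delta),
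\]
where $\Delta\sim\N(0,\I_\cP)$ and $\zeta\sim\N(0,V)$ with $V\le V_\cP$. By Le Cam's third lemma, the limit of $\zeta_T-P_\theta\beta_0$ under $\beta_0+\beta$ has mean $\E[\zeta\exp(\beta'\Delta-\frac12\beta'\I_\cP\beta)]$. For small $\beta$, attainment of the bound forces this mean to be $P_\theta\beta$. Differentiating at zero gives $\E\zeta\Delta'=P_\theta$. Therefore
\[
\var(\zeta-P_\theta\I_\cP^{-1}\Delta)=V-V_\cP\le O .
\]
So $\zeta_T-P_\theta\I_\cP^{-1}\Delta_T\inp0$ under $\beta_0$, and by contiguity under $\beta=0$. $\square$

\medskip\noindent
\textbf{$\bullet$ Proof of Theorem \ref{t1}:}

(i) The integral form of \eqref{sub} gives $\I_\cP\le\I_*$. Along partitions whose mesh tends to zero, the cell averages of $\dot\Gamma$ and $\dot S$ converge almost everywhere. Fatou's lemma gives $\liminf x'\I_\cP x\ge x'\I_*x$ for all $x$. Hence $\I_\cP\to\I_*$.

(ii) Take partitions $\cP_j$ with mesh tending to zero, and their Gaussian designs. The local asymptotic minimax theorem (van der Vaart and Wellner, 1996, Theorem 3.11.5) states that the expansion in Lemma \ref{l2}(a) implies
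\[
\sup_{\mathcal H\text{ finite}}\ \liminf_T\ \max_{\beta\in\mathcal H}\E_\beta\,\ell\big(\bL(\tilde\theta-\theta_T(\beta))\big)\ge\E\,\ell\big(\N(0,V_{\cP_j})\big).
\]
By Anderson's lemma, the right side is at least $\ell_*=\E\,\ell(\N(0,V_*))$. So there are a finite set $\mathcal H_j$ and an integer $T_j$ such that, for each $T\ge T_j$, some $\beta\in\mathcal H_j$ has risk at least $\ell_*-1/j$ in design $j$.

Enlarge $T_j$ so that two further properties hold for $T\ge T_j$ and $\beta\in\mathcal H_j$. First, $\|\beta\|\,\|\Lambda_T^{-1}\|\le1/j$. Second, $\hat Q$ and $S_T$ are uniformly within $1/j$ of the interpolants. Choose $j_T\to\infty$ with $T\ge T_{j_T}$ for large $T$. At sample size $T$, use design $j_T$ and the unfavorable $\beta$.

The resulting DGP has risk at least $\ell_*-1/j_T$. It satisfies Assumption \ref{a3} with the same $\Pi^a$, by the first property. It satisfies Assumption \ref{a2} with the same limits, because the interpolants converge uniformly to $Q$ and $S$. Assumption \ref{a1} holds because the Lipschitz property of $S$ bounds the variance of $\Xi$ uniformly. If the original DGP satisfies Assumption \ref{a4}, then $Q$ is Lipschitz. The nonrandom $Z_t$ are then uniformly bounded, which gives Assumption \ref{a4}. $\blacksquare$

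\medskip\noindent
\textbf{$\bullet$ Proof of Theorem \ref{t2}:}

For later use, we allow a nonrandom interval that contains $\lambda^0$, and whose length tends to zero, to be discarded. Let $J_{1T}$ and $J_{2T}$ be the retained samples. Unlabelled sums run over their blocks.

\textbf{Step 1: rates.} Put $Q_T=\E\hat Q$ in parts (i) and (iv), and $Q_T=Q$ in parts (ii) and (iii). In all cases $Q_T\to Q$ uniformly. Let
\[
\rho_T=\sup_r\|\hat Q(r)-Q_T(r)\|+\max_{j\le N}\|\hat Q(j/N)-\hat Q((j-1)/N)\| .
\]
In (i) and (iv), Assumption \ref{a4} makes $\rho_T$ negligible. In (ii), $\rho_T+\sup_r\|S_T(r)-S(r)\|$ is $\op(1)$. It is therefore $\Op(1/n_T)$ for some nonrandom $n_T\to\infty$, and it is negligible if we take $\bar K_T=\log n_T$. The same sum is negligible in both cases of (iii).

\textbf{Step 2: the reduced form.} Let $\gamma_T$ be the true value of $\gamma$. Define the matrices $\mathcal F$ and $\mathcal C_i$ by
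\[
\mathcal F\gamma=\vect(R(\theta_T)\gamma,\Pi),\qquad \mathcal C_i=\begin{pmatrix}1&\theta_{x,i}'\\0&I_{p_2}\end{pmatrix}\otimes I_q .
\]
They are bounded, and so are their inverses. For a block in sample $i$,
\[
\hat m(J)=\hat G(J)\gamma_T+T^{-1/2}\mathcal C_i\xi(J),\qquad \hat G(J)=\mathcal C_i\hat G(J)\mathcal F .
\]
With $\tilde S(J)=\mathcal C_i^{-1}\tilde\Omega(J)(\mathcal C_i^{-1})'$, and omitting the argument $J$, it follows that
\begin{equation}\label{exact}
\mathcal F\hat\Sigma\mathcal F'=\Big[\sum\hat G'\tilde S^{-1}\hat G\Big]^{-1},\qquad
\sqrt T\mathcal F(\hat\gamma-\gamma_T)=\mathcal F\hat\Sigma\mathcal F'\sum\hat G'\tilde S^{-1}\xi .
\end{equation}
The nonrandom counterparts are $G_T(J)=[I\otimes Q_T(J)]E_i$,
\[
\tilde U(J)=U(J)+K^{-2}\sum_{J'\subset J_{iT}}U(J'),\qquad \Sigma_T=\Big[\sum G_T'\tilde U^{-1}G_T\Big]^{-1}.
\]
By Lemma \ref{l1}(b), $\sum_{J'\subset J_{iT}}U(J')\to S(J_i)$. Hence $cK^{-2}I\le\tilde U(J)\le CI$ and $\Sigma_T^{-1}\le CK^{3}I$.

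Fix a partition $\cP$, and group the blocks by the cell of $\cP$ that contains their right end point. Over the group of a cell $J$, the sums of $G_T$ and $\tilde U$ converge to $G(J)$ and $S(J)$. So \eqref{sub} gives
\begin{equation}\label{up}
\Sigma_T\le\Sigma_\cP+o(1),\qquad \Sigma_\cP=\Big[\sum_{J\in\cP}G(J)'S(J)^{-1}G(J)\Big]^{-1}.
\end{equation}
In particular, $\Sigma_T$ is bounded.

The OLS residuals satisfy
\[
T^{-1/2}\mathcal C_i^{-1}\sum_B\hat e_t\otimes Z_t=\xi(B)-[I\otimes\hat Q(B)\hat Q(J_{iT})^{-1}]\,\xi(J_{iT}).
\]
Summed over all batches, the squared norms of the last term are at most $\Op(1)\max_B\|\hat Q(B)\|\operatorname{tr}\hat Q(1)=\Op(\rho_T)$. Also $\sum_B\|\xi(B)\|^2=\Op(1)$. The Cauchy--Schwarz inequality and Lemma \ref{l1}(c), summed over the at most $K+1$ blocks, show that $\max_J\|\tilde S(J)-\tilde U(J)\|$ is negligible. So is $\max_J\|\hat G(J)-G_T(J)\|$.

The matrices $G_T$, $\tilde U^{-1}$ and $\Sigma_T$ are bounded by powers of $K$, and $\max_J\|\xi(J)\|=\Op(1)$. Negligible errors therefore stay negligible through the sums, products and inversions in \eqref{exact}. Up to negligible terms,
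\begin{equation}\label{lin}
\mathcal F\hat\Sigma\mathcal F'=\Sigma_T,\qquad \sqrt T\mathcal F(\hat\gamma-\gamma_T)=\Sigma_T\sum G_T'\tilde U^{-1}\xi .
\end{equation}
By Lemma \ref{l1}(b) and $U\le\tilde U$, the variance of the last expression is at most $\Sigma_T$ plus a negligible term. Thus $\sqrt T(\hat\gamma-\gamma_T)=\Op(1)$.

Let $P_\delta=[I_{2q},O]$ and
\[
g=\sqrt T(\hat\delta-\hat D\theta_T)=P_\delta\sqrt T\mathcal F(\hat\gamma-\gamma_T).
\]
By \eqref{lin} and Lemma \ref{l1}(d), $(P_\delta\Sigma_TP_\delta')^{-1/2}g$ is tight, and all its limit laws are centered normal with variance at most $I_{2q}$. Its squared norm is $AR(\theta_T)+\op(1)$. No restriction on $\Pi_T$ has been used so far, which proves (iv).

\textbf{Step 3: the structural parameters.} Assumption \ref{a3} gives $\mu_T\to\infty$ and $\|\Lambda_T^{-1}\|\le C/\mu_T$. Put
\[
D_T=\sqrt T(I_2\otimes\Pi_T^a)\bL^{-1}\to D=I_2\otimes\Pi^a,\qquad \bar D=\sqrt T\hat D\bL^{-1}.
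\]
By Step 2, $\bar D=D_T+\Op(1/\mu_T)$ and $\hat\mu=\mu_T+\Op(1)$. Also $\bL(\check\theta-\theta_T)=(\bar D'\bar D)^{-1}\bar D'g=\Op(1)$, so $R(\check\theta)\mathcal F^{-1}=P_\delta+\Op(1/\mu_T)$.

Let $M_T=P_\delta\Sigma_TP_\delta'+\mu_T^{-1}I$ and $\bar V_T=(D_T'M_T^{-1}D_T)^{-1}$. Both are bounded, $\|M_T^{-1}\|\le\min(\mu_T,CK^3)$, and $M_T^{-1/2}g=\Op(1)$. Moreover,
\[
M_T^{-1/2}R(\check\theta)\mathcal F^{-1}\Sigma_T^{1/2}=M_T^{-1/2}P_\delta\Sigma_T^{1/2}+\Op(\mu_T^{-1/2}),
\]
and the first term on the right has norm at most one. By \eqref{lin}, $\Sigma_T^{-1/2}\mathcal F\hat\Sigma\mathcal F'\Sigma_T^{-1/2}\inp I$. Together with $\hat\mu/\mu_T\inp1$, these facts give
\[
\hat H=M_T^{1/2}\hat M^{-1}M_T^{1/2}\inp I .
\]
The matrix $\Upsilon_T=M_T^{-1/2}D_T\bar V_T^{1/2}$ has orthonormal columns, and $\hat\Upsilon=M_T^{-1/2}\bar D\bar V_T^{1/2}=\Upsilon_T+\Op(\mu_T^{-1/2})$. By the definition of the estimator,
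\begin{align*}
\bL(\hat\theta-\theta_T)&=\bar V_T^{1/2}(\hat\Upsilon'\hat H\hat\Upsilon)^{-1}\hat\Upsilon'\hat HM_T^{-1/2}g,\\
\bL\hat V\bL'&=\bar V_T^{1/2}(\hat\Upsilon'\hat H\hat\Upsilon)^{-1}\bar V_T^{1/2}.
\end{align*}
Consequently,
\begin{equation}\label{rep}
\bL(\hat\theta-\theta_T)=\sum A_T(J)\xi(J)+\op(1),\qquad \bL\hat V\bL'=\bar V_T+\op(1),
\end{equation}
where $A_T(J)=\bar V_TD_T'M_T^{-1}P_\delta\Sigma_TG_T(J)'\tilde U(J)^{-1}$ is nonrandom, with norm at most $CK^C$.

\textbf{Step 4: the variance.} Let $V_T=\sum A_TUA_T'$. Since $U\le\tilde U$ and $P_\delta\Sigma_TP_\delta'\le M_T$, we have $V_T\le\bar V_T$. By \eqref{up}, for every partition,
\[
\bar V_T\le[D'(P_\delta\Sigma_\cP P_\delta')^{-1}D]^{-1}+o(1)=V_\cP+o(1).
\]
The equality holds because
\[
a'V_\cP^{-1}a=\min_b\ \vect(Da,b)'\Sigma_\cP^{-1}\vect(Da,b)=a'D'(P_\delta\Sigma_\cP P_\delta')^{-1}Da .
\]
So every limit point $(V,\bar V)$ of the bounded sequence $(V_T,\bar V_T)$ satisfies $V\le\bar V\le V_*$. With \eqref{rep} and Lemma \ref{l1}(d), this proves (i) and (ii).

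In (iii), $G_T=G$ and $D_T=D$, so
\begin{equation}\label{unb}
\sum A_T(J)\Gamma(J)=\bar V_TD'M_T^{-1}[D,O]=P_\theta .
\end{equation}
Also $\max_J\|U(J)-S(J)\|$ is negligible. Split any discarded interval at $\lambda^0$ and give it weight zero, so that the blocks extend to a partition. Then \eqref{gm} gives $V_T=\sum A_TSA_T'+o(1)\ge V_*+o(1)$. Hence $V=\bar V=V_*$. $\blacksquare$

\medskip\noindent
\textbf{$\bullet$ Proof of Theorem \ref{t3}:}

(i) Give every cell $J\subset J_i$ of a partition $\cP$ the weight $A_i=P_\theta\I_{\cP_0}^{-1}\Gamma(J_i)'S(J_i)^{-1}$. Then $\sum A_i\Gamma(J)=P_\theta$ and $\sum A_iS(J)A_i'=V_{TSGMM}$. By \eqref{gm}, $V_\cP=V_{TSGMM}$ if and only if $S(J)A_i'=\Gamma(J)Y$ for all cells and a common $Y$. Summing over the cells of each sample forces $Y=\I_{\cP_0}^{-1}P_\theta'$, because $\Gamma(J_1)$ stacked on $\Gamma(J_2)$ has full column rank. Requiring equality for all $\cP$ gives \eqref{iff}.

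(ii) TS2SLS regresses $y_t$ on the full-sample fitted values of $W_t$, separately in each sample. With $\Xi_i=T^{-1/2}\sum_{J_i}Z_tv_t'$, its normalized error in sample $i$ is
\[
(\Pi^{a\prime}Q_i\Pi^a)^{-1}\Pi^{a\prime}\big\{\xi_u(J_i)+[\Xi_i-Q_i(Q_1+Q_2)^{-1}(\Xi_1+\Xi_2)]\theta_{x,i}\big\}+\op(1).
\]
The stacked leading terms have the form $\sum_iA_i^\dagger\xi(J_i)$. Substituting $Q_i\Pi^aa_i$ for $\xi_u(J_i)$ and $Q_ib$ for $\Xi_i$ returns $\vect(a_1,a_2)$. So $\sum_iA_i^\dagger\Gamma(J_i)=P_\theta$, and \eqref{gm} gives the claim.

(iii) Let $\mathcal E_i$ be the Schur complement of $S_{u,i}$ in $S(J_i)$. The split-sample variance is given by $a'V_{GMM}^{-1}a=\sum_i\|S_{u,i}^{-1/2}Q_i\Pi^aa_i\|^2$. Partitioned inversion of $S(J_i)$ yields
\[
a'V_{TSGMM}^{-1}a=a'V_{GMM}^{-1}a+\min_b\sum_{i=1}^2\big\|\mathcal E_i^{-1/2}(I_{p_2}\otimes Q_i)(\vect b-\mathcal B_ia_i)\big\|^2 .
\]
Thus $V_{TSGMM}^{-1}-V_{GMM}^{-1}$ is positive semidefinite, with kernel $\{a:\mathcal B_1a_1=\mathcal B_2a_2\}$. Its rank is that of $[\mathcal B_1,\mathcal B_2]$. Multiplying it by $V_{GMM}$ on the left and $V_{TSGMM}$ on the right gives $V_{GMM}-V_{TSGMM}$ and preserves the rank. $\blacksquare$

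\medskip\noindent
\textbf{$\bullet$ Proof of Theorem \ref{t4}:}

Let $\lambda^0=1/2$, $\theta_T=(0,1)'$, $\Pi_T=1$ and $\Lambda_T=\sqrt T$. Let the $h_t$ be i.i.d.\ $\N(0,I_2)$. Cut $J_1$ into $j$ equal cells $J^1,\dots,J^j$. For $\sigma\in\{-1,1\}^j$, set $Z_t=(1+\sigma_k/2)^{1/2}$ on $J^k$, $Z_t=1$ on $J_2$, and $(u_t,v_t)=h_t'/Z_t$.

For fixed $j$ and $\sigma$, this is a Gaussian design with a diagonal information matrix. Lemma \ref{l2}(b) gives
\begin{equation}\label{sg}
\sqrt T(\tilde\theta_1-\theta_1)=\frac{\sum_k(1+\sigma_k/2)\,\xi_u(J^k)}{(2j)^{-1}\sum_k(1+\sigma_k/2)^2}+\op(1).
\end{equation}
There are finitely many $\sigma$, and all these data sets are built from the same $h_t$. So \eqref{sg} also holds for the random choice $\sigma_k=\operatorname{sign}\xi_u(J^k)$. Now let $j=j_T\to\infty$, with $j_T=o(T)$, so slowly that the remainder in \eqref{sg} is still $\op(1)$.

The denominator lies in $[1/8,9/8]$. The numerator is $\xi_u(J_1)+\frac12\sum_k|\xi_u(J^k)|$. The $\xi_u(J^k)$ are independent normal variables with variance $(1+o(1))/(2j_T)$, so the numerator diverges at rate $\sqrt{j_T}$.

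Assumptions \ref{a1} and \ref{a3} hold by construction. The signs are i.i.d.\ and symmetric, so $\hat Q(r)\inp r$ uniformly. Also $S_T(r)\to rI_2$ uniformly. Thus Assumption \ref{a2} holds too. $\blacksquare$

\medskip\noindent
\textbf{$\bullet$ Proof of Theorem \ref{t5}:}

(i) \textbf{Step 1: the criterion.} Take $Q_T$ and the negligible $\rho_T$ from the proof of Theorem \ref{t2}. By Assumption \ref{a3}, $\kappa_T=\sqrt T\|\delta_2-\delta_1\|\to\infty$. Let $e$ be the unit vector in the direction of $\delta_2-\delta_1$, and define
\begin{align*}
k(J)&=e'Q_T(J\cap J_2)Q_T(J)^{-1}Q_T(J\cap J_2)e,\\
\Psi_T(r)&=k((0,r])+k((r,1])-k((0,1]).
\end{align*}
The statistic $\hat F(r)$ is the squared norm of an orthogonal projection of the vector $(y_t)$. The projection of the reduced-form errors has norm $\Op(1)$, uniformly in $r$, by Lemma \ref{l1}(a) and Assumption \ref{a2}. The projection of $(Z_t'\delta_i)$ has squared norm $\kappa_T^2\Psi_T(r)$, computed with $\hat Q$ in place of $Q_T$. The inverses in $\Psi_T$ are uniformly bounded for $r\in[\epsilon,1-\epsilon]$. Hence
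\begin{equation}\label{crit}
\sup_r|\hat F(r)/\kappa_T^2-\Psi_T(r)|=\Op(\kappa_T^{-1}+\rho_T).
\end{equation}
Let $J'$ be the interval between $r$ and $\lambda^0$, and let $J''$ be the sample on the other side of $\lambda^0$. Direct calculation gives
\[
\Psi_T(\lambda^0)-\Psi_T(r)=\min_x\big\{x'Q_T(J')x+(e-x)'Q_T(J'')(e-x)\big\}.
\]
The right side is at least half the smallest eigenvalue of $Q_T(J')$ and $Q_T(J'')$. The same expression with $(J_1,J_2)$ in place of $(J',J'')$ equals $\Psi_T(\lambda^0)$, which is thus bounded away from zero and infinity. Therefore $f_T(r)=1-\Psi_T(r)/\Psi_T(\lambda^0)$ is nonnegative and vanishes at $\lambda^0$. For large $T$, it is bounded away from zero outside any fixed neighborhood of $\lambda^0$.

\textbf{Step 2: the width.} Define the nonrandom quantities
\[
\tau_T=[\kappa_T^2\Psi_T(\lambda^0)]^{-1/4}+K^{-1},\quad w_T(r)=\frac{\tau_T}{\tau_T+f_T(r)},\quad \omega_T^2=\sup_{r,r'}w_T(r)w_T(r')|r-r'| .
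\]
Since $\tau_T\to0$, Step 1 gives $\omega_T\to0$. The error in \eqref{crit} is $\op(\tau_T)$. So $\hat\tau/\tau_T\inp1$, and $1-\hat F(r)/\hat F(\hat\lambda)=f_T(r)+\op(\tau_T)$ uniformly in $r$. It follows that $\hat w(r)/w_T(r)\inp1$ uniformly, and hence $\hat\omega/\omega_T\inp1$. Since $\hat w(\hat\lambda)=1$ and $\hat w(\lambda^0)\inp1$, the definition of $\hat\omega$ gives
\[
|\hat\lambda-\lambda^0|\le(1+\op(1))\,\hat\omega^2=\op(\omega_T).
\]

\textbf{Step 3: the average.} By Step 2, with probability tending to one, all nonzero weights in \eqref{avg} have indices in the nonrandom set
\[
\{(m,j):\ |m+\log_2\omega_T|<2,\ |j-2^m\lambda^0|<2\},
\]
which has at most 16 elements. On this set, the weights differ by $\op(1)$ from the nonrandom weights $\varphi(m+\log_2\omega_T)\varphi(j-2^m\lambda^0)$, which sum to one. Each index in the set discards a nonrandom interval that contains $\lambda^0$ and has length $O(\omega_T)$. So the proof of Theorem \ref{t2} applies to each $\hat\theta[m,j]$.

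Averaging shows that \eqref{rep} holds for $(\hat\theta_U,\hat V_U)$, on the common refinement of the blocks, with the nonrandom averages of $A_T$ and of $\bar V_T$. The variance of a convex combination of random vectors is at most the same combination of their variances. With Lemma \ref{l1}(b), this gives $V\le\bar V\le V_*$ at every limit point, and Lemma \ref{l1}(d) gives normality. In case (iii), averaging preserves \eqref{unb}, so $V\ge V_*$ as before.

(ii) Take the Gaussian design with $Z_t=1$, $\Pi_T=1$, $\theta_T=0$, $S(r)=rI_2$ and $\cP=\cP_0$. The set $\{\beta:|a_2-a_1|>c\}$ is open. If an estimator as in the statement existed, Lemma \ref{l2}(b) would give
\[
\sqrt T\tilde\theta_1=\xi_u((0,\lambda^0])/\lambda^0+\op(1)\quad\text{under }\beta=0,
\]
for both $\lambda^0=1/3$ and $\lambda^0=2/3$. Under $\beta=0$ the data are the same in both cases. But the two leading terms differ by a normal variable with limiting variance $3/2$, a contradiction. $\blacksquare$

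\medskip\noindent
\textbf{$\bullet$ Proof of Theorem \ref{t6}:}

(i) Let $\hat\Phi_{v,i}$ and $\hat\Phi_{uv,i}$ be the averages of $v_tv_t'$ and $v_tu_t$ over sample $i$. Partialling out $Z_t$ changes them by $\Op(1/T)$, by Lemma \ref{l1}(a). So
\[
\hat c_i=\theta_{x,i}+\hat\Phi_{v,i}^{-1}\hat\Phi_{uv,i}+\Op(1/T).
\]
Assumption \ref{a5} then gives $\mathcal R\hat\theta_H=\hat c_2-\hat c_1=\mathcal R\theta_T+\Op(T^{-1/2})$.

The TSGMM moments are linear, and $T^{-1/2}\sum_{J_i}Z_tW_t'\Lambda_T^{-1}\inp Q_i\Pi^a$. So, as in Theorem 1(iii) of ABZ, $\bL(\hat\theta_{TS}-\theta_T)\ind\N(0,V_0)$. Since $\mathcal R\bL=\sqrt Tr_T^{-1}\mathcal R$,
\[
\bL(\hat\theta_H-\theta_T)=\big[I-V_0\mathcal R'(\mathcal RV_0\mathcal R')^{-1}\mathcal R+\op(1)\big]\bL(\hat\theta_{TS}-\theta_T)+\Op(1/r_T).
\]
This converges to $\N(0,V_H)$. The rank of $V_0-V_H$ is that of $\mathcal R$, namely $p_2$.

(ii) When $S=\Phi\otimes Q$, the pairs $(u_t^*,v_t)$ in any Gaussian design are i.i.d.\ $\N(0,\Phi)$ outside the leftover dates, and $\I_\cP=\I_{\cP_0}$. Restrict $\beta$ to the subspace $\mathcal Ra=0$. The map from $(u_t^*,v_t)$ to $(u_t,v_t)$ is then the same in both samples. On this subspace, the variance in the local asymptotic minimax theorem is the restricted information bound
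\[
V_0-V_0\mathcal R'(\mathcal RV_0\mathcal R')^{-1}\mathcal RV_0=V_H .
\]
Repeat the proof of Theorem \ref{t1}(ii) on this subspace, with $j_T$ growing so slowly that there are $O(\sqrt T)$ leftover dates. The resulting DGP satisfies Assumption \ref{a5} and has the required risk. $\blacksquare$

\end{document}
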